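\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathsf m}
\newcommand{\sK}{\mathsf K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fast diffusion up to the Sobolev exponent]
{Harnack inequality and gradient continuity\\ for fast diffusion up to the Sobolev exponent}
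\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local bound for the logarithmic gradient of nonnegative weak solutions to $\partial_tu^q=\Delta_pu$ for $1<p<N$ and $p-1<q<\frac{Np}{N-p}-1$. It yields a Harnack inequality for bounded solutions, H\"older continuity of the gradient across the extinction time, and a universal extinction rate. This extends a theory that was confined to $q<\frac{N(p-1)}{N-p}$. We also show that the Harnack inequality fails for every $q\ge\frac{Np}{N-p}-1$. The main tool is an integrated Bernstein inequality for a negative power of the solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with nonnegative local solutions of the doubly nonlinear fast diffusion equation
\begin{equation}\label{PDE}
 \partial_tu^q-\Div\big(|\nabla u|^{p-2}\nabla u\big)=0
 \quad\text{in }\Omega_T:=\Omega\times(0,T].
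\end{equation}
Throughout, $\Omega\subset\R^N$ is open and connected, $1<p<N$, and $q>p-1$. We write
\[
 \kappa:=q+1-p>0,\qquad
 q_c:=\frac{N(p-1)}{N-p},\qquad
 q_s:=\frac{Np}{N-p}-1 .
\]
For $q<q_c$, solutions satisfy an intrinsic Harnack inequality, and their gradient is H\"older continuous even where they vanish. From the critical exponent $q_c$ on, the classical form of that inequality is false, because sharply concentrated bumps can persist. Such a bump is already present in the data. The question left open is whether a bounded solution can \emph{develop} concentration as it tends to zero, and thereby lose the Harnack property and the control of its gradient.

We show that this happens precisely when $q\ge q_s$. For bounded solutions the threshold is thus the Sobolev exponent $q_s$ and not $q_c$. Everything below $q_s$ is derived from the following estimate.

\begin{theorem}[Gradient estimate]\label{thm:grad}
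Let $p-1<q<q_s$, and let $u$ be a locally bounded, nonnegative weak solution to \eqref{PDE}. Then $u(\cdot,t)\in C^1(\Omega)$ for every $t\in(0,T]$. If $B_{2R}(x_o)\times(t_o-h,t_o]\Subset\Omega_T$ and
\[
 \Theta:=\int_{t_o-h}^{t_o}\|u(\cdot,t)\|_{L^\infty(B_{2R}(x_o))}^{-\kappa}\dt\in(0,\infty],
\]
then, with a constant $C=C(N,p,q)$,
\begin{equation}\label{eq:grad}
 |\nabla u(x,t_o)|\le C\Big(\frac1R+\frac1{\Theta^{1/p}}\Big)u(x,t_o)
 \qquad\text{for all }x\in B_R(x_o).
\end{equation}
\end{theorem}

Weak solutions are introduced in Definition~\ref{def:weak}. In this range they are automatically locally bounded; see \cite{BDGLS}. Note that $\Theta\ge hM^{-\kappa}$ if $u\le M$, so that no lower bound for $u$ enters \eqref{eq:grad}.

\begin{theorem}[Harnack inequality and gradient H\"older estimate]\label{thm:harnack}
In the situation of Theorem~\ref{thm:grad}, both $u$ and $\nabla u$ are continuous in $\Omega_T$. There are $C>1$ and $\alpha\in(0,1)$, depending only on $N,p,q$, with the following property. If
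\[
 u\le M\quad\text{in }B_{2R}(x_o)\times(t_o-2M^\kappa R^p,t_o]\Subset\Omega_T,
\]
then for all $(x,t),(x',t')\in B_R(x_o)\times(t_o-M^\kappa R^p,t_o]$ we have
\begin{equation}\label{eq:harnack}
 u(x,t)\le C\bigg[u(x',t')+\Big(\frac{|t-t'|}{R^p}\Big)^{\frac1\kappa}\bigg]
\end{equation}
and
\begin{equation}\label{eq:holder}
 |\nabla u(x,t)-\nabla u(x',t')|
 \le\frac{CM}R\bigg[\frac{|x-x'|}R+\Big(\frac{|t-t'|}{M^\kappa R^p}\Big)^{\frac1p}\bigg]^\alpha .
\end{equation}
\end{theorem}

If $|t-t'|\le(2C)^{-\kappa}u(x,t)^\kappa R^p$, then \eqref{eq:harnack} gives $u(x,t)\le2Cu(x',t')$. Hence \eqref{eq:harnack} contains the forward, backward and elliptic Harnack inequalities, with a constant that does not deteriorate as $u(x,t)/M\to0$. Close to an extinction time, $M$ disappears from the estimates.

\begin{theorem}[Extinction rate]\label{thm:ext}
In the situation of Theorem~\ref{thm:grad}, suppose that $u(\cdot,T)\equiv0$, and let $B_{2R}(x_o)\Subset\Omega$. Then there is $T'<T$ such that, with $C=C(N,p,q)$,
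\[
 u+R|\nabla u|\le C\Big(\frac{T-t}{R^p}\Big)^{\frac1\kappa}
 \quad\text{in }B_R(x_o)\times(T',T].
\]
\end{theorem}

\begin{theorem}[Optimality of the range]\label{thm:sharp}
Let $q\ge q_s$. Then there is no constant $C$ for which \eqref{eq:harnack} holds, even if we restrict to $t=t'$ and to positive continuous solutions. Theorems~\ref{thm:grad} and~\ref{thm:ext} fail as well.
\end{theorem}

For the equation $\partial_t\varrho=\Delta\varrho^m$, the range $q_c\le q<q_s$ reads $\frac{N-2}{N+2}<m\le\frac{N-2}N$. For the parabolic $p$-Laplace equation it reads $\frac{2N}{N+2}<p\le\frac{2N}{N+1}$. In the latter case \eqref{eq:holder} is classical \cite{DB}, but \eqref{eq:grad}, \eqref{eq:harnack} and Theorem~\ref{thm:ext} appear to be new in both cases. Applied to solutions in separated variables, Theorem~\ref{thm:ext} gives the Liouville theorem of Gidas and Spruck \cite{GS} and of Serrin and Zou \cite{SZ} for $-\Delta_pU=U^q$. We make no claim about the mere continuity of $\nabla u$ when $q\ge q_s$.

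\subsection{Previous results}

The Harnack theory for $q<q_c$ in the two classical cases $p=2$ and $q=1$ is presented by DiBenedetto, Gianazza, and Vespri in \cite{DGV}. For general $p$ and $p-1<q<q_c$, B\"ogelein, Duzaar, Gianazza, Liao, and Scheven \cite{BDGLS,Schauder} proved a time-insensitive Harnack inequality, the H\"older continuity of the gradient, and decay estimates at the extinction time. Our results contain nothing essentially new in that range. Earlier gradient bounds, under other restrictions on the exponents, are due to Ivanov \cite{Iv}.

For $q\ge q_c$, Harnack-type inequalities were obtained by Bonforte and V\'azquez \cite{BV}, by Bonforte, Iagar, and V\'azquez \cite{BIV}, and in \cite{DGV}. Their constants depend on a quotient of two Lebesgue norms of the solution, which measures its concentration. They apply for an intrinsic time around the moment at which this quotient is evaluated, and they do not control the quotient when the solution tends to zero. For recent results on the continuity of $u$ in classes of equations modelled on \eqref{PDE}, see \cite{CHKL}. Our argument uses the exact form of the $p$-Laplacian and does not apply to such classes.

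The exponent $q_s$ is familiar from global problems. For zero lateral boundary values and $q<q_s$, the extinction behaviour was described by Berryman and Holland \cite{BH}, DiBenedetto, Kwong, and Vespri \cite{DKV}, and Savar\'e and Vespri \cite{SV}. These works use the monotonicity of a Rayleigh quotient, which depends on the boundary condition. For $p=2$ and $q>q_s$, King \cite{King} found self-similar solutions that concentrate as they vanish.

Finally, the endpoint $q=p-1$ was recently treated by B\"ogelein, Duzaar, Gianazza, Liao, and Scheven \cite{Trud}.

\subsection{Ideas of the proof}

In \cite{Trud} the solution is written as a power of a new unknown $v$, and Bernstein's computation is performed on $v$. The exponent is chosen so that the highest power of the gradient has a good sign and absorbs the other terms. The resulting estimate on positive cylinders does not involve a lower bound for $u$, and so it can be carried to the zero set.

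We use a related computation with a negative power, $u=v^{-k}$, and in integrated form. The good sign appears for $k>\frac{N-p}p$. The quantity that we estimate is the frequency
\[
 \cN(t)=\frac{\int\eta\,u^{\sigma-\kappa}|\nabla\log u|^p\dx}{\big(\int\eta\,u^\sigma\dx\big)^{1-\kappa/\sigma}},
\]
where $\eta$ is a cutoff function and $\sigma>q+1$ is determined by $k$. For $\sigma=q+1$ and $\eta\equiv1$ this is the Rayleigh quotient of \cite{BH}, whose monotonicity leaves no room for a cutoff. If $q<q_s$, a suitable choice of $k$ creates such room. In an intrinsic time variable we find
\[
 \cN'\le-c\,\cN^2+\text{error}.
\]
For $p\le\frac{N+1}2$ the error is bounded. For larger $p$ it may contain a negative power of $u$. We therefore prove a lower bound for $u$ that is polynomial in the frequency, and its exponent is small enough to close the argument.

The integral identity in \S\,\ref{sec:transf} is that of \cite{GS,SZ}. Bidaut-V\'eron \cite{Bi} used its semilinear version for parabolic problems, and its link with fast diffusion flows on closed manifolds appears in Dolbeault, Esteban, and Loss \cite{DEL}. The selection of a cube in Lemma~\ref{lem:lower} is in the spirit of Lieb's lemma \cite{Lieb}.

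\section{Notation and preliminaries}

We write $Q_{r,h}(x_o,t_o):=B_r(x_o)\times(t_o-h,t_o]$ and $p':=\frac p{p-1}$. The notation $Q\Subset\Omega_T$ means that $\overline Q$ is a compact subset of $\Omega\times(0,T]$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,p,q$. We assume $q<q_s$ until the end of \S\,\ref{sec:harnack}.

\begin{definition}\label{def:weak}
A nonnegative function
\[
 u\in C\big((0,T];L^{q+1}_{\rm loc}(\Omega)\big)\cap L^p_{\rm loc}\big((0,T];W^{1,p}_{\rm loc}(\Omega)\big)
\]
is a weak solution if it satisfies \eqref{PDE} in the sense of distributions.
\end{definition}

If $u$ is a solution, then so is $\mu^{-1}u(x_o+rx,t_o+\mu^\kappa r^pt)$ for all $\mu,r>0$.

We quote four known results. In the first three, $u$ is a locally bounded, nonnegative weak solution, and all cylinders are compactly contained in $\Omega_T$. The first two are taken from \cite{BDGLS}; see also \cite{DGV} for $p=2$ or $q=1$. They do not require $q<q_c$.

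\begin{proposition}[Sup estimate]\label{prop:sup}
Let $b:=p(q+1)-N\kappa$, which is positive since $q<q_s$. For cylinders with a common vertex,
\[
 \operatorname*{ess\,sup}_{Q_{r/2,h/2}}u
 \le C\Big(\frac{r^p}h\Big)^{\frac Nb}\Big(\fint_{Q_{r,h}}u^{q+1}\dx\dt\Big)^{\frac pb}
 +C\Big(\frac h{r^p}\Big)^{\frac1\kappa}.
\]
\end{proposition}

\begin{proposition}[Expansion of positivity]\label{prop:exp}
There is $c_N=c_N(N)\ge1$, and for each $\alpha_*\in(0,1)$ there are $c_*\in(0,1)$ and $0<\delta'<\delta<1$ depending only on $N,p,q,\alpha_*$, such that the following holds. If $H>0$,
\[
 \big|\{u(\cdot,t')\ge H\}\cap B_\rho(y)\big|\ge\alpha_*|B_\rho|,
\]
and $B_{c_N\rho}(y)\times(t',t'+\delta H^\kappa\rho^p]\Subset\Omega_T$, then
\[
 u\ge c_*H\quad\text{a.e. in }B_\rho(y)\times\big(t'+\delta'H^\kappa\rho^p,\,t'+\delta H^\kappa\rho^p\big].
\]
\end{proposition}

Where $u$ is bounded away from zero, $u^q$ solves a parabolic $p$-Laplace equation with a coefficient between two positive constants. This coefficient is H\"older continuous by \cite{DB}, and the Schauder theory applies; see \cite[Theorem~6.8]{Schauder}.

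\begin{proposition}[Positive solutions]\label{prop:schauder}
If $\Lambda^{-1}\le u\le\Lambda$ a.e. in $Q_{r,h}$, then $u$ and $\nabla u$ are H\"older continuous in $Q_{r/2,h/2}$. The exponent and the H\"older norms are controlled in terms of $N,p,q,\Lambda,r,h$.
\end{proposition}

The last result is due to Cianchi and Maz'ya \cite{CM}.

\begin{proposition}\label{prop:CM}
If $w\in C^1(\Omega)$ and $\Delta_pw\in L^2_{\rm loc}(\Omega)$, then $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{\rm loc}(\Omega,\R^N)$.
\end{proposition}

Let $\cP$ be the set of times $t\in(0,T]$ at which $u(\cdot,t)$ is not a.e. zero. By Definition~\ref{def:weak}, $\cP$ is relatively open.

\begin{lemma}\label{lem:dichotomy}
The solution $u$ is locally bounded away from zero in $\Omega\times\cP$.
\end{lemma}

\begin{proof}
Suppose that $B_{c_N\rho}(y)\Subset\Omega$ and that $u(\cdot,t)$ is not a.e. zero in $B_\rho(y)$. By continuity in $L^{q+1}$, there is $\alpha_*>0$ such that the measure condition of Proposition~\ref{prop:exp} holds for all small $H$ and all $t'$ near $t$. Fix a small $H$. We take $t'=t-\frac12(\delta+\delta')H^\kappa\rho^p$ if $t<T$, and $t'=t-\delta H^\kappa\rho^p$ if $t=T$. This gives a positive lower bound in $B_\rho(y)$ for all times near $t$. Since $\Omega$ is connected, a chain of overlapping balls reaches every point.
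\end{proof}

From now on we use the representative of $u$ that vanishes for $t\notin\cP$ and is continuous in $\Omega\times\cP$. By Proposition~\ref{prop:schauder} it exists, and $\nabla u$ is continuous in $\Omega\times\cP$. We abbreviate
\[
 A:=|\nabla u|^{p-2}\nabla u,\qquad P:=|\nabla u|^p,\qquad D:=\Div A .
\]

\begin{lemma}\label{lem:ut}
In the interior of $\Omega\times\cP$ we have $\partial_tu\in L^2_{\rm loc}$, and hence $D=qu^{q-1}\partial_tu\in L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
We work on a compact cylinder with initial time $t_1$, on which $u$, $1/u$ and $\nabla u$ are bounded. In this proof the constants may depend on these bounds. Define $u_h$ by $\partial_tu_h=(u-u_h)/h$ and $u_h(\cdot,t_1)=u(\cdot,t_1)$. It obeys the same bounds as $u$, and $u_h\to u$ as $h\downarrow0$. Put
\[
 \mathcal B:=\tfrac q{q+1}u^{q+1}-u^qu_h+\tfrac1{q+1}u_h^{q+1},
 \qquad\text{so that }|\mathcal B|\le Ch|\partial_tu_h|.
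\]
For a test function $\varphi$, the usual energy identity (cf.\ \cite{AL}) reads $\iint A\cdot\nabla(u\varphi^2)=\frac q{q+1}\iint u^{q+1}\partial_t\varphi^2$. We subtract the weak formulation tested with $u_h\varphi^2$ and obtain
\[
 \iint(u^q-u_h^q)\,\partial_tu_h\,\varphi^2
 =\iint\mathcal B\,\partial_t\varphi^2-\iint A\cdot\nabla\big((u-u_h)\varphi^2\big).
\]
By monotonicity of the flux, $A\cdot\nabla(u-u_h)\ge\frac hp\,\partial_t|\nabla u_h|^p$. After division by $h$ this yields
\[
 c\iint|\partial_tu_h|^2\varphi^2
 \le C\iint|\partial_tu_h||\varphi|\big(|\partial_t\varphi|+|\nabla\varphi|\big)
 +\frac1p\iint|\nabla u_h|^p\,\partial_t\varphi^2 .
\]
Hence $\varphi\,\partial_tu_h$ is bounded in $L^2$, uniformly in $h$.
\end{proof}

\section{A Bernstein inequality for positive solutions}

The argument in this section has three parts:
\begin{enumerate}
\item[(a)] we fix the exponents, using $q<q_s$;
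\item[(b)] we prove an integral inequality on a time slice by means of the transformation $u=v^{-k}$;
\item[(c)] we insert it into the time derivative of the frequency.
\end{enumerate}

\subsection{Choice of the exponents}

Let $\nu:=1-\frac1N$ and
\[
 b_1(\lambda):=(1+\lambda)\Big(1+\frac1{p'}\Big)-2\nu\lambda,\qquad
 b_2(\lambda):=\frac{\lambda(1+\lambda)}{p'}-\nu\lambda^2=\frac\lambda{p'}\Big(1-\frac\lambda{q_c}\Big).
\]
The function $b_1$ is affine, with $b_1(0)>\nu$ and
\[
 b_1(q_c)=\frac{N-1}{N-p}=\nu(1+q_s-q_c)>\nu .
\]
Put $\lambda_o:=\min\{q,q_c\}$. Then $b_1(\lambda_o)>\nu(1+q-\lambda_o)$. For $q\ge q_c$ this is the assumption $q<q_s$, and for $q<q_c$ it holds because $b_1>\nu$ on $[0,q_c]$. We fix $\lambda\in(p-1,\lambda_o)$ so close to $\lambda_o$ that
\begin{equation}\label{eq:lambda}
 a:=q-\lambda>0,\qquad b_1:=b_1(\lambda)>\nu(a+1),\qquad b_2:=b_2(\lambda)>0,
\end{equation}
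and we set
\[
 \sigma:=q+1+a,\qquad s:=\sigma-2\kappa=2p-1-\lambda,\qquad s_-:=\max\{-s,0\}.
\]
Observe that $\sigma-\kappa=a+p$ and $p\sigma>p(q+1)>N\kappa$.

We also need an exponent for a barrier. Let
\[
 \gamma_o:=\frac p{\lambda_o+1-p}=\max\Big\{\frac p\kappa,\frac{N-p}{p-1}\Big\}.
\]
We have $-s\gamma_o<(\lambda_o+1-2p)\gamma_o=p-p\gamma_o<2p-N$. Hence we can fix $\gamma>\gamma_o$ with $-s\gamma<2p-N$. The numbers
\[
 \beta:=\frac{\sigma\gamma-N}{p\sigma-N\kappa},\qquad
 \beta':=\frac{\kappa\gamma-p}{p\sigma-N\kappa}
\]
are positive and satisfy
\begin{equation}\label{eq:beta}
 \kappa\beta-\sigma\beta'=1,\qquad p\beta-N\beta'=\gamma,\qquad \beta s_-<2 .
\end{equation}
For the last relation, note that $-s\beta<2$ is equivalent to $-s\gamma<2p-N$, because $s+2\kappa=\sigma$.

Finally, let $\zeta(x):=(1-|x|^2)_+$ and $\ell:=2p+p\sigma/\kappa$. We denote by $\eta$ the multiple of $\zeta^\ell$ with $\int\eta\dx=1$. Then $\eta\in C^2(\R^N)$, $|\nabla\eta|\le C\zeta^{\ell-1}$, and $|\nabla^2\eta|\le C\zeta^{\ell-2}$.

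\subsection{The transformation $u=v^{-k}$}\label{sec:transf}

In this subsection $u$ is a positive $C^1$ function of $x$ near $\overline{B_1}$ with $D\in L^2$. We put
\begin{gather*}
 \bX:=\int\eta u^{1-\lambda}D^2,\qquad
 \bY:=-\int\eta u^{-\lambda}PD,\qquad
 \bZ:=\int\eta u^{-1-\lambda}P^2,\\
 \bF:=\int\zeta^{\ell-2}u^{1-\lambda}|A|^2,\qquad
 \bH:=\int\zeta^{\ell-2p}u^s,\qquad
 \bE:=\bF+\sqrt{(\bX+\bZ)\bF}.
\end{gather*}
H\"older's inequality gives $\bF\le C\bZ^{1/p'}\bH^{1/p}$. Therefore, by Young's inequality,
\begin{equation}\label{eq:error}
 \bE\le\eps(\bX+\bZ)+C(\eps)\bH\qquad\text{for every }\eps>0.
\end{equation}

\begin{lemma}\label{lem:slice}
We have $b_1\bY+b_2\bZ\le\nu\bX+C\bE$.
\end{lemma}

\begin{proof}
Write $u=v^{-k}$ with $k:=\frac{p-1}{\lambda+1-p}$. Then
\[
 V:=u^{-\lambda}A=-k^{p-1}|\nabla v|^{p-2}\nabla v .
\]
By Proposition~\ref{prop:CM}, the continuous fields $A$ and $V$ belong to $W^{1,2}$. On $\{V=0\}$ we have $\nabla V=0$ a.e. On the open set $\{V\ne0\}$ we have $v\in W^{2,2}_{\rm loc}$, and $-\nabla V$ is the product of a positive definite symmetric matrix and $\nabla^2v$. Thus $\nabla V$ has real eigenvalues a.e., and
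\begin{equation}\label{eq:trace}
 (\Div V)^2-\tr\big((\nabla V)^2\big)\le\nu(\Div V)^2 .
\end{equation}
For smooth fields, the left-hand side is the divergence of $V\Div V-(V\cdot\nabla)V$. By density this remains true for $V$ in the sense of distributions. Moreover,
\[
 \Div V=u^{-\lambda}\Big(D-\frac{\lambda P}u\Big),\qquad
 (V\cdot\nabla)V-V\Div V=u^{-2\lambda}\big[(A\cdot\nabla)A-DA\big].
\]
We multiply \eqref{eq:trace} by $u^{1+\lambda}\eta$ and integrate. Since $\nabla u=|A|^{p'-2}A$ and $P=|A|^{p'}$, the chain rule gives $\nabla u\cdot(A\cdot\nabla)A=\frac1{p'}A\cdot\nabla P$. Hence
\begin{align*}
 \nu\big(\bX+2\lambda\bY+\lambda^2\bZ\big)
 &\ge(1+\lambda)\int\eta u^{-\lambda}\Big[\frac1{p'}A\cdot\nabla P-PD\Big]\\
 &\quad+\int u^{1-\lambda}\nabla\eta\cdot\big[(A\cdot\nabla)A-DA\big].
\end{align*}
Integration by parts shows that
\begin{align*}
 \int\eta u^{-\lambda}A\cdot\nabla P&=\bY+\lambda\bZ-\int u^{-\lambda}PA\cdot\nabla\eta,\\
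 \int u^{1-\lambda}\nabla\eta\cdot(A\cdot\nabla)A
 &=-\int u^{1-\lambda}\big[\nabla^2\eta\,A\cdot A+DA\cdot\nabla\eta\big]
 -(1-\lambda)\int u^{-\lambda}PA\cdot\nabla\eta .
\end{align*}
By the Cauchy--Schwarz inequality, each remaining integral that contains a derivative of $\eta$ is bounded by $C\bE$. We arrive at
\[
 \nu\big(\bX+2\lambda\bY+\lambda^2\bZ\big)
 \ge(1+\lambda)\Big[\Big(1+\frac1{p'}\Big)\bY+\frac\lambda{p'}\bZ\Big]-C\bE,
\]
which is the claim.
\end{proof}

\subsection{Differentiating the frequency}

We return to the solution $u$. For a ball $B=B_r(y)\Subset\Omega$ and $t\in\cP$, let $\eta_B(x):=r^{-N}\eta(\frac{x-y}r)$ and
\[
 \sm_B(t):=\Big(\int\eta_Bu^\sigma\dx\Big)^{\frac1\sigma},\qquad
 \cN_B(t):=\frac{r^p}{\sm_B^{\sigma-\kappa}}\int\eta_Bu^aP\dx .
\]
Since $\int\eta_B=1$ and $a+p=\sigma-\kappa$, we have
\begin{equation}\label{eq:trivial}
 \sm_B\le\sup_Bu,\qquad \cN_B\le r^p\sup_B|\nabla\log u|^p .
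\end{equation}

\begin{lemma}\label{lem:freq}
The functions $\sm_B$ and $\cN_B$ are continuous on $\cP$ and locally absolutely continuous in its interior. For a.e. $t\in\cP$,
\begin{equation}\label{eq:m}
 -C(1+\cN_B)\le r^p(\sm_B^\kappa)'\le C .
\end{equation}
Moreover, there are positive constants $\cN_o,c_o$ depending only on $N,p,q$ such that
\begin{equation}\label{eq:N}
 r^p\sm_B^\kappa\,\cN_B'\le-2c_o\,\cN_B^2+C\Big(\frac{\sm_B}{\inf_Bu}\Big)^{s_-}
 \quad\text{a.e. on }\{\cN_B\ge\cN_o\}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $B=B_1$ and drop the index. Put
\[
 S:=\int\eta u^\sigma=\sm^\sigma,\qquad
 I:=\int\eta u^aP=\cN\sm^{\sigma-\kappa},\qquad
 J:=-\int\eta u^{a+1}D .
\]

\noindent\textbf{Step 1: The derivative of $S$.}
Lemma~\ref{lem:ut} gives $qS'=-\sigma J$, and $J=(a+1)I+\int u^{a+1}A\cdot\nabla\eta$. We apply H\"older's inequality twice and use $\ell\ge p\sigma/\kappa$ to get
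\[
 |J-(a+1)I|\le CI^{\frac1{p'}}\Big(\int\zeta^{\ell-p}u^{\sigma-\kappa}\Big)^{\frac1p}
 \le C\cN^{\frac1{p'}}\sm^{\sigma-\kappa}.
\]
As $(\sm^\kappa)'=-\frac\kappa qJ\sm^{\kappa-\sigma}$, this proves \eqref{eq:m}. If $\cN>0$, it also shows that
\begin{equation}\label{eq:j}
 J=j(a+1)I\qquad\text{with }|j-1|\le C\cN^{-\frac1p}.
\end{equation}

\noindent\textbf{Step 2: The derivative of $I$.}
With $w:=\frac p{a+p}u^{(a+p)/p}$ we have $I=\int\eta|\nabla w|^p$. By Lemma~\ref{lem:ut}, both $\partial_tw$ and $G:=-p\Div(\eta u^{a/p'}A)$ are locally square integrable. Convexity of $\xi\mapsto|\xi|^p$ yields
\[
 \int G(t)\big(w(t+h)-w(t)\big)\le I(t+h)-I(t)\le\int G(t+h)\big(w(t+h)-w(t)\big).
\]
After division by $h>0$, both bounds converge to $\int G\,\partial_tw$ in $L^1_{\rm loc}$. Hence $I$ is locally absolutely continuous with $I'=\int G\,\partial_tw$. Inserting $q\,\partial_tu=u^{1-q}D$, we find
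\[
 -qI'=p\bX-(p-1)a\bY+p\int u^{1-\lambda}DA\cdot\nabla\eta .
\]
Now Lemma~\ref{lem:slice} gives
\[
 -qI'\ge\Big[p-(p-1)\frac{a\nu}{b_1}\Big]\bX+(p-1)\frac{ab_2}{b_1}\bZ-C\bE .
\]
By \eqref{eq:lambda}, the coefficient of $\bZ$ is positive, and the bracket is strictly larger than $p-\frac{(p-1)a}{a+1}=\frac{a+p}{a+1}$. In view of \eqref{eq:error}, there is $\eps_o=\eps_o(N,p,q)>0$ such that
\begin{equation}\label{eq:I}
 -qI'\ge(1+\eps_o)\frac{a+p}{a+1}\bX-C\bH .
\end{equation}

\noindent\textbf{Step 3: The quotient.}
Since $2a+1+\lambda=\sigma$, the Cauchy--Schwarz inequality gives $J^2\le\bX S$. Together with \eqref{eq:j} and \eqref{eq:I} this implies
\[
 q\frac{\cN'}{\cN}=q\frac{I'}I+(a+p)\frac JS
 \le(a+p)(a+1)\big[j-(1+\eps_o)j^2\big]\frac IS+C\frac\bH I .
\]
If $\cN\ge\cN_o$ with $\cN_o$ large, the bracket is at most $-\eps_o/2$. We multiply by $\cN\sm^\kappa$ and use $I/S=\cN\sm^{-\kappa}$. The result is
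\[
 \sm^\kappa\cN'\le-2c_o\,\cN^2+C\sm^{-s}\bH .
\]
If $s\ge0$, then $\bH\le C\sm^s$ by H\"older's inequality, since $\ell-2p\ge\ell s/\sigma$. If $s<0$, then $\bH\le C(\inf_Bu)^s$. This proves \eqref{eq:N}.
\end{proof}

\section{Gradient estimate on positive cylinders}

In this section we assume that $\overline{B_1}\times[t_0,t_*]\subset\Omega\times\cP$, and we put
\[
 M(t):=\sup_{B_1}u(\cdot,t),\qquad \Theta(t):=\int_{t_0}^tM^{-\kappa}.
\]
Let $\vartheta:=1/(c_N+6)$. A ball $B_r(y)$ is called \emph{admissible} if $r\le\vartheta(1-|y|)$. For $L\ge1$, an interval $[t_1,t_2]\subset[t_0,t_*]$ is called \emph{$L$-controlled} if
\[
 \Theta(t_2)-\Theta(t_1)\ge\frac1L
 \qquad\text{and}\qquad
 \cN_B\le L\ \text{ on }[t_1,t_2]\text{ for all admissible }B .
\]

\subsection{A lower bound in terms of the frequency}

\begin{lemma}\label{lem:time}
There is $\delta_o=\delta_o(N,p,q)>0$ with the following property. Let $[t_1,t_2]$ be $L$-controlled, let $B=B_r(y)$ be admissible, and let $\tau:=\delta_o\sm_B(t_2)^\kappa r^p/L$. Then $t_2-\tau\ge t_1$, and
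\[
 \tfrac12\sm_B(t_2)^\kappa\le\sm_B(t)^\kappa\le\tfrac32\sm_B(t_2)^\kappa
 \qquad\text{for }t\in[t_2-\tau,t_2].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:m} we have $|(\sm_B^\kappa)'|\le CLr^{-p}$ on $[t_1,t_2]$. For small $\delta_o<\frac12$, the two inequalities therefore hold on $[t_2-\tau,t_2]\cap[t_1,t_2]$. If $t_2-\tau<t_1$, then $M\ge\sm_B$ would give $\Theta(t_2)-\Theta(t_1)\le2\delta_or^p/L<1/L$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:lower}
If $[t_1,t_2]$ is $L$-controlled and $B$ is admissible, then
\[
 \sm_B(t_2)\le CL^\beta\inf_Bu(\cdot,t_2).
\]
\end{lemma}

\begin{proof}
Write $B=B_R(x)$, $\sm(y,r):=\sm_{B_r(y)}(t_2)$, and $\omega:=1/(2\sqrt N)$.

\smallskip
\noindent\textbf{Step 1: A doubling ball.}
For $y\in B_{2R}(x)$ let $r(y):=R-\frac12|y-x|$. The ball $B_{r(y)}(y)$ lies in $B_{2R}(x)$, and it is admissible because $\vartheta\le\frac12$. The function
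\[
 F(y):=r(y)^\gamma\,\sm\big(y,\omega r(y)\big)
\]
is continuous and tends to zero on $\partial B_{2R}(x)$, so it attains its maximum. We can cover $B_{r(y)}(y)$ by at most $C$ balls of radius $\frac14\omega r(y)$ with centers $y_i\in B_{r(y)}(y)$. Since $\frac12r(y)\le r(y_i)\le\frac32r(y)$, it follows that
\[
 r(y)^\gamma\,\sm\big(y,r(y)\big)\le C\max F\qquad\text{for all }y\in B_{2R}(x).
\]
From now on, $y$ is a maximum point of $F$, $r:=r(y)$, and $\mu:=\sm(y,r)$. Clearly $\sm(y,\omega r)\le C\mu$. The last display, applied at $y$ and at $x$, gives
\begin{equation}\label{eq:doubling}
 \mu\le C\sm(y,\omega r),\qquad R^\gamma\sm_B(t_2)\le Cr^\gamma\mu .
\end{equation}
The cube $\sK:=y+(-\omega r,\omega r)^N$ satisfies $B_{\omega r}(y)\subset\sK\subset B_{r/2}(y)$. We apply Lemma~\ref{lem:time} to $B_r(y)$ and to $B_{\omega r}(y)$. This provides $\delta_1=\delta_1(N,p,q)>0$ such that the interval $[t_2-\delta_1\mu^\kappa r^p/L,t_2]$ lies in $[t_1,t_2]$ and, at each of its times,
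\begin{equation}\label{eq:cube}
 c\mu^\sigma\le\fint_\sK u^\sigma\dx\le C\mu^\sigma,\qquad
 \fint_\sK u^aP\dx\le\frac{CL}{r^p}\,\mu^{\sigma-\kappa}.
\end{equation}

\noindent\textbf{Step 2: A cube on which $u$ is large.}
Let $\delta,\delta',c_*$ be given by Proposition~\ref{prop:exp} for $\alpha_*:=\frac12(2\omega)^N/|B_1|$. For $\eps\in(0,\delta_1]$ and integers $i\ge0$ we set
\[
 \tau:=\frac{\eps\mu^\kappa r^p}L,\qquad t':=t_2-\delta\tau,\qquad
 \rho_i:=2^{-i}r,\qquad H_i:=\Big(\frac\tau{\rho_i^p}\Big)^{\frac1\kappa}.
\]
We claim that, for a small $\eps=\eps(N,p,q)$, there are $i\ge0$ and a dyadic subcube $\sK'$ of $\sK$ of side $2\omega\rho_i$ such that $u(\cdot,t')\ge H_i$ on at least half of $\sK'$.

Assume that this is false. Then, at time $t'$, the function $\min\{(u-H_i)_+,H_{i+1}-H_i\}$ vanishes on at least half of each subcube of generation $i$. We apply Poincar\'e's inequality on these cubes and add up. Since $H_{i+1}=2^{p/\kappa}H_i$, we obtain
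\[
 H_i^p\,\big|\sK\cap\{u>H_{i+1}\}\big|\le C\rho_i^p\int_{\sK\cap\{H_i<u<H_{i+1}\}}P\dx .
\]
We multiply by $H_i^{\sigma-p}=H_i^aH_i^\kappa$ and sum over $i$. With \eqref{eq:cube} and $L\ge1$ this gives
\[
 \fint_\sK u^\sigma\dx\le H_1^\sigma+C\tau\fint_\sK u^aP\dx
 \le C\big(\eps^{\sigma/\kappa}+\eps\big)\mu^\sigma .
\]
For small $\eps$ this contradicts the lower bound in \eqref{eq:cube}, and the claim follows.

Let $y'$ be the center of $\sK'$, and write $\rho:=\rho_i$ and $H:=H_i$. By definition and by the upper bound for $\fint_\sK u^\sigma$,
\[
 \Big(\frac H\mu\Big)^\kappa\Big(\frac\rho r\Big)^p=\frac\eps L,\qquad
 \Big(\frac H\mu\Big)^\sigma\Big(\frac\rho r\Big)^N\le C .
\]
We raise these relations to the powers $\beta$ and $-\beta'$ and multiply them. By \eqref{eq:beta} and \eqref{eq:doubling},
\begin{equation}\label{eq:Hrho}
 H\rho^\gamma\ge cL^{-\beta}\mu r^\gamma\ge cL^{-\beta}R^\gamma\sm_B(t_2).
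\end{equation}
Moreover, $\sK'\subset B_\rho(y')$, $B_{c_N\rho}(y')\subset B_1$, and $H^\kappa\rho^p=\tau$. Thus Proposition~\ref{prop:exp} yields
\begin{equation}\label{eq:core}
 u\ge c_*H\quad\text{in }\overline{B_\rho(y')}\times[t'',t_2],
 \qquad t'':=t_2-(\delta-\delta')\tau .
\end{equation}

\noindent\textbf{Step 3: Comparison with a barrier.}
Consider the annulus of all $\xi$ with $\rho<d:=|\xi-y'|<4R$. It lies in $B_{6R}(x)\subset B_1$. For $t\in[t'',t_2]$ we define
\[
 \psi(\xi,t):=\theta(t)H\Big[\Big(\frac\rho d\Big)^\gamma-\Big(\frac\rho{4R}\Big)^\gamma\Big],
 \qquad\theta(t):=\Big(\frac{\eps_1(t-t'')}\tau\Big)^{\frac1\kappa}.
\]
Put $\Psi:=H(\rho/d)^\gamma$ and $c_\gamma:=\gamma^{p-1}[\gamma(p-1)-(N-p)]>0$. Then
\[
 \Delta_p\psi=\frac{c_\gamma}{d^p}(\theta\Psi)^{p-1},\qquad
 \partial_t\psi^q\le\frac{q\eps_1}{\kappa\tau}\,\Psi^\kappa(\theta\Psi)^{p-1}.
\]
Since $\gamma\kappa>p$, we have $\Psi^\kappa d^p\le H^\kappa\rho^p=\tau$. Hence $\psi$ is a subsolution if $\eps_1:=\min\{\kappa c_\gamma/q,\,c_*^\kappa\}$. By \eqref{eq:core}, $\psi\le u$ on the parabolic boundary. Both $\partial_t\psi^q$ and $\partial_tu^q$ are locally integrable functions. We can therefore test the difference of the two relations with $\min\{n(\psi-u)_+,1\}$ and let $n\to\infty$. This shows that $\int(\psi^q-u^q)_+$ is nonincreasing in time, so that $\psi\le u$.

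Together with \eqref{eq:core} and $\rho\le R$, we get $u(\cdot,t_2)\ge cH(\rho/R)^\gamma$ in $B_{3R}(y')\supset B$. The lemma now follows from \eqref{eq:Hrho}.
\end{proof}

\subsection{A bound for the frequency}

\begin{lemma}\label{lem:bootstrap}
There is $\Lambda_o=\Lambda_o(N,p,q)\ge1$ such that
\[
 \cN_B(t)\le\Lambda_o\Big(1+\frac1{\Theta(t)}\Big)
\]
for all admissible balls $B$ and all $t\in(t_0,t_*]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the smallest constant for which this inequality holds for the given solution. It is finite by \eqref{eq:trivial}. We assume $\Lambda\ge\Lambda_o$, with $\Lambda_o\ge\max\{1,2\cN_o,2/c_o\}$ to be fixed, and derive a contradiction.

For $t\in(t_0,t_*]$, define $\hat t$ by $\Theta(\hat t)=\frac12\Theta(t)$, and put $g(t):=\frac\Lambda2(1+1/\Theta(t))$. Then $[\hat t,t]$ is $4g(t)$-controlled. Fix an admissible ball $B$ of radius $r$. By Lemma~\ref{lem:lower} and \eqref{eq:N},
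\[
 r^p\sm_B^\kappa\,\cN_B'\le-2c_og^2+Cg^{\beta s_-}\quad\text{a.e. on }\{\cN_B>g\}.
\]
Since $\beta s_-<2$ and $g\ge\Lambda_o/2$, the right-hand side is at most $-c_og^2$ if $\Lambda_o$ is large. Using $r^p\sm_B^\kappa\le M^\kappa=1/\Theta'$, we find
\[
 \cN_B'\le-c_og^2\Theta'\le-\frac{c_o\Lambda^2}{4\Theta^2}\Theta'
 \le-\frac\Lambda{2\Theta^2}\Theta'=g'
 \quad\text{a.e. on }\{\cN_B>g\}.
\]
Near $t_0$ we have $\cN_B<g$. Hence $\cN_B\le g$ on $(t_0,t_*]$ for every admissible $B$. This contradicts the minimality of $\Lambda$.
\end{proof}

\begin{proposition}[Positive cylinders]\label{prop:positive}
Suppose that
\[
 \overline{B_r(x)}\times[t_0,t_*]\subset\Omega\times\cP
 \qquad\text{and}\qquad
 \int_{t_0}^{t_*}\|u(\cdot,t)\|_{L^\infty(B_r(x))}^{-\kappa}\dt\ge r^p .
\]
Then $|\nabla u(x,t_*)|\le Cu(x,t_*)/r$.
\end{proposition}

\begin{proof}
After scaling, $B_r(x)=B_1$ and $\Theta(t_*)\ge1$. Let $L:=6\Lambda_o$, and let $\hat t$ be as in the preceding proof. By Lemma~\ref{lem:bootstrap}, $[\hat t,t]$ is $L$-controlled whenever $\Theta(t)\ge\frac12$.

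Take $B:=B_\vartheta(0)$, $\mu:=\sm_B(t_*)$, and $\tau:=\delta_o\mu^\kappa\vartheta^p/L$. We apply Lemma~\ref{lem:time} on $[\hat t_*,t_*]$. It shows that $\Theta\ge\frac12$ and $c\mu\le\sm_B\le C\mu$ on $[t_*-\tau,t_*]$. Lemma~\ref{lem:lower}, used at each of these times, gives $u\ge c\mu$ in $Q_{\vartheta,\tau}(0,t_*)$. Since $\sigma>q+1$, Proposition~\ref{prop:sup} on $Q_{\vartheta/2,\tau}(0,t_*)$ gives the corresponding upper bound. Altogether,
\[
 c\mu\le u\le C\mu\quad\text{in }Q_{\vartheta/4,\tau/2}(0,t_*).
\]
We apply Proposition~\ref{prop:schauder} to $\mu^{-1}u(x,t_*+\mu^\kappa t)$ and obtain $|\nabla u(0,t_*)|\le C\mu\le Cu(0,t_*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:grad}}

It remains to deal with the times at which $u$ vanishes.

\begin{lemma}\label{lem:onset}
Let $0<t_-<t_o$, with $t_-\notin\cP$ and $(t_-,t_o]\subset\cP$. If $B=B_r(y)\Subset\Omega$, then
\[
 u(y,t)^\kappa\le C\,\frac{t-t_-}{r^p}\qquad\text{for }t\in(t_-,t_o].
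\]
\end{lemma}

\begin{proof}
Local boundedness and continuity in $L^{q+1}$ imply $\sm_B(t)\to0$ as $t\downarrow t_-$. Hence $\sm_B(t)^\kappa\le C(t-t_-)/r^p$ by \eqref{eq:m}. The claim follows from Proposition~\ref{prop:sup} on $B_{r/2}(y)\times(t_-,t]$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:grad}}]
We have already seen that $u(\cdot,t)\in C^1(\Omega)$ for all $t$. If $t_o\notin\cP$, then \eqref{eq:grad} is trivial. So let $t_o\in\cP$ and $x\in B_R(x_o)$.

If $[t_o-h,t_o]\subset\cP$, we apply Proposition~\ref{prop:positive} with $r=\min\{R,\Theta^{1/p}\}$.

Otherwise, let $t_-$ be the last time in $[t_o-h,t_o]$ that does not belong to $\cP$. By Lemma~\ref{lem:onset}, $\|u(\cdot,t)\|^\kappa_{L^\infty(B_{2R}(x_o))}$ is bounded by a multiple of $t-t_-$. Its reciprocal is therefore not integrable at $t_-$. Consequently, Proposition~\ref{prop:positive} applies with $r=R$ on $[t_0,t_o]$, if $t_0>t_-$ is close enough to $t_-$.
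\end{proof}

\section{Harnack inequality and \texorpdfstring{$C^{1,\alpha}$}{C1alpha}-estimates}\label{sec:harnack}

The next lemma does not use the assumption $q<q_s$.

\begin{lemma}\label{lem:gradharnack}
Let $B_R(x_o)\Subset\Omega$, and suppose that $|\nabla u|\le\Lambda u/R$ in $B_R(x_o)\times(t_1,t_2]$. Then \eqref{eq:harnack} holds for any two points of this cylinder, with $C=C(N,p,q,\Lambda)$.
\end{lemma}

\begin{proof}
On each time slice we have $\sup_{B_R(x_o)}u\le e^{2\Lambda}\inf_{B_R(x_o)}u$. Thus $f(t):=\int\eta_{B_R(x_o)}u^q\dx$ is comparable to $u(x,t)^q$ for all $x\in B_R(x_o)$. The equation gives
\[
 |f'|\le\int|A|\,|\nabla\eta_{B_R(x_o)}|\dx\le CR^{-p}f^{\frac{p-1}q}.
\]
Hence $(f+\eps)^{\kappa/q}$ has Lipschitz constant at most $CR^{-p}$ for every $\eps>0$. We let $\eps\downarrow0$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:harnack}}]
By scaling we may take $M=R=1$ and $(x_o,t_o)=(0,0)$.

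\smallskip
\noindent\textbf{Step 1: The Harnack inequality.}
At each point of $Q_{3/2,3/2}$ we apply Theorem~\ref{thm:grad} with radius $\frac14$ and $h=\frac12$, so that $\Theta\ge\frac12$. This gives
\begin{equation}\label{eq:gradu}
 |\nabla u|\le Cu\quad\text{in }Q_{3/2,3/2}.
\end{equation}
By Lemma~\ref{lem:gradharnack}, \eqref{eq:harnack} holds in $Q_{3/2,3/2}$. In particular, $u$ is continuous also at its zeros.

\smallskip
\noindent\textbf{Step 2: H\"older continuity of the gradient.}
Let $z=(x,t)$ and $z'=(x',t')$ belong to $Q_{1,1}$, with $t'\le t$. Put $\mu:=u(z)\le1$ and $d:=|x-x'|+|t-t'|^{1/p}$. If $\mu>0$, then \eqref{eq:harnack} shows that
\[
 c\mu\le u\le C\mu\quad\text{in }Q_{1/2,c\mu^\kappa}(z).
\]
Hence Proposition~\ref{prop:schauder} provides $c_1,\alpha_o\in(0,1)$, depending only on $N,p,q$, such that
\[
 |\nabla u(z)-\nabla u(z')|\le C\mu\big(d\mu^{-\kappa/p}\big)^{\alpha_o}
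 \qquad\text{if }d<c_1\mu^{\kappa/p}.
\]
With $\alpha:=\min\{\alpha_o,p/\kappa\}$, the right-hand side is at most $Cd^\alpha$. If instead $d\ge c_1\mu^{\kappa/p}$, then \eqref{eq:harnack} gives $u(z)+u(z')\le Cd^{p/\kappa}$. By \eqref{eq:gradu}, both gradients are then bounded by $Cd^\alpha$. This proves \eqref{eq:holder}.

The theorem's hypothesis holds around every point of $\Omega_T$ if $R$ is small. Therefore $u$ and $\nabla u$ are continuous in $\Omega_T$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:ext}}]
We cover $\overline{B_{2R}(x_o)}\times\{T\}$ by finitely many small cylinders and use \eqref{eq:harnack} with $t'=T$. This gives $u^\kappa\le C_u(T-t)$ in $B_{2R}(x_o)$ for $t$ near $T$, where $C_u$ may depend on $u$ and on the ball. Hence
\[
 \int_{T/2}^t\|u(\cdot,t')\|_{L^\infty(B_{2R}(x_o))}^{-\kappa}\,\mathrm dt'\ge R^p
\]
for all $t$ in some interval $(T',T]$. By Theorem~\ref{thm:grad}, $|\nabla u|\le Cu/R$ in $B_R(x_o)\times(T',T]$, now with $C=C(N,p,q)$. We conclude by Lemma~\ref{lem:gradharnack} with $t'=T$.
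\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Let $q\ge q_s$. We first recall Pohozaev's argument. Let $w$ be a bounded, positive, radial solution of $-\Delta_pw=\Lambda w^q$ with $\Lambda>0$. The function
\[
 \Pi(r):=r^N\Big[\frac{|w'|^p}{p'}+\frac{\Lambda w^{q+1}}{q+1}\Big]+\frac{N-p}p\,r^{N-1}w|w'|^{p-2}w'
\]
satisfies $\Pi(0)=0$ and $\Pi'=\Lambda\big(\frac N{q+1}-\frac{N-p}p\big)r^{N-1}w^{q+1}\le0$. At a first zero of $w$ we would have $w'<0$ and hence $\Pi>0$. Thus
\begin{equation}\label{eq:poho}
 w\text{ cannot reach the value zero at a finite radius.}
\end{equation}

\noindent\textbf{Step 1: The extinction rate.}
For $q\ge q_s$, the equation $-\Delta_pU=U^q$ has a bounded positive solution on $\R^N$; see \cite{SZ}. Then $u=\big(\frac\kappa q(T-t)\big)^{1/\kappa}U$ solves \eqref{PDE}. The estimate of Theorem~\ref{thm:ext} would give $U(0)\le CR^{-p/\kappa}$ for all $R$, which is false.

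In \S\,\ref{sec:harnack} we deduced \eqref{eq:harnack} from \eqref{eq:grad} without using $q<q_s$. It therefore remains to disprove \eqref{eq:harnack}. We assume that it holds with $t=t'$ for all positive continuous solutions. Below, constants may depend on the constant in this inequality, but not on the parameter $\delta$.

\smallskip
\noindent\textbf{Step 2: A family of solutions.}
For $\delta\in(0,1)$, let $u$ solve \eqref{PDE} in $B_1\times(0,\infty)$ with lateral value $\delta$ and initial value $\delta+1-|x|^2$. We construct it by implicit time discretization, as in \cite{AL}. Each time step is a strictly convex minimization problem. Truncation and Schwarz symmetrization show that $\delta\le u\le2$ and that $u$ is radially nonincreasing. Testing with the time increment gives $\partial_tu\in L^2(B_1\times(0,\infty))$, and hence $D\in L^2$. By Proposition~\ref{prop:schauder}, which holds for all $q$, the solution is continuous.

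Put $\mu(t):=u(0,t)$ and
\[
 E:=\int_{B_1}|\nabla u|^p,\qquad
 S:=\int_{B_1}\int_\delta^uq\xi^{q-1}(\xi-\delta)\,\mathrm d\xi\dx,\qquad
 X:=\int_{B_1}u^{1-q}D^2 .
\]
As in the proof of Lemma~\ref{lem:freq}, we have $S'=-E$ and $E'=-\frac pqX$. The quotient $\mathcal R:=ES^{-p/(q+1)}$ thus satisfies
\begin{equation}\label{eq:ray}
 (\log\mathcal R)'=\frac p{q+1}\Big[\frac{q+1}q\,\frac{SX}{E^2}-1\Big](\log S)'.
\end{equation}
Since $E\le E(0)$ and $S(0)\ge c$, there are $t_1>0$ and $K$, independent of $\delta$, with $S(t_1)\ge c$ and $\mathcal R(t_1)<K$.

We apply the assumed inequality with $M=2$ along a chain of small balls. It gives $u(\cdot,t)\ge c\mu(t)$ in $B_{1/2}$ for all $t\ge t_1$. Hence there is $\eps_1>0$ such that
\begin{equation}\label{eq:comp}
 c\mu^{q+1}\le S\le C\mu^{q+1},\qquad E\ge c\mu^p,\qquad\mathcal R\ge c
\end{equation}
whenever $t\ge t_1$ and $\delta\le\eps_1\mu(t)$.

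\smallskip
\noindent\textbf{Step 3: A strict Cauchy--Schwarz inequality.}
We claim that there is $\eps\in(0,\eps_1]$, independent of $\delta$, such that
\begin{equation}\label{eq:strict}
 \frac{q+1}qSX\ge(1+\eps)E^2
 \qquad\text{if }t\ge t_1,\quad\delta\le\eps\mu,\quad\mathcal R\le K .
\end{equation}
Otherwise we obtain a sequence of time slices that violate \eqref{eq:strict} with $\eps\to0$. We divide each of them by its maximum. This produces radially nonincreasing functions $u_j\le1$, with boundary values $\delta_j\to0$, such that $u_j\ge c$ in $B_{1/2}$ and $c\le E_j\le C$. Along a subsequence, $E_j\to E_\infty>0$, and $u_j\to w\in W_0^{1,p}(B_1)$ weakly and a.e. Put
\[
 f_j:=-u_j^{\frac{1-q}2}\Delta_pu_j,\qquad
 g_j:=u_j^{\frac{q-1}2}(u_j-\delta_j),\qquad g:=w^{\frac{q+1}2}.
\]
Then $g_j\to g$ in $L^2$, $\frac{q+1}qS_j\to\|g\|_2^2$, $\int f_jg_j=E_j$, and $\limsup\|f_j\|_2\le E_\infty/\|g\|_2$. With $\Lambda:=E_\infty/\|g\|_2^2$, expanding the square shows that $\|f_j-\Lambda g_j\|_2\to0$.

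The set $\{w>0\}$ is a ball, and on its compact subsets the functions $u_j$ are uniformly positive. Hence $-\Delta_pu_j\to\Lambda w^q$ in $L^2_{\rm loc}(\{w>0\})$. Integrating in the radial variable, we see that $r^{N-1}|u_j'|^{p-1}$ converges locally uniformly there. It follows that $-\Delta_pw=\Lambda w^q$ in this ball. Since $w$ vanishes on its boundary, this contradicts \eqref{eq:poho}.

\smallskip
\noindent\textbf{Step 4: Conclusion.}
As $\mu(t_1)\ge c$, we have $\delta<\eps\mu(t_1)$ for small $\delta$. By \eqref{eq:comp}, $S'\le-c(\delta/\eps)^p$ as long as $\delta\le\eps\mu$. So there is a first time $t_2>t_1$ with $\mu(t_2)=\delta/\eps$. By \eqref{eq:ray} and \eqref{eq:strict}, $\mathcal R$ stays below $K$ on $[t_1,t_2]$, and
\[
 c\le\mathcal R(t_2)\le K\Big(\frac{S(t_2)}{S(t_1)}\Big)^{\frac{p\eps}{q+1}}
 \le C\Big(\frac\delta\eps\Big)^{p\eps}.
\]
This is impossible for small $\delta$, and Theorem~\ref{thm:sharp} is proved.\qed

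\medskip
{\small\noindent\textbf{AI disclosure.} This paper was written by an AI system.}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{BH} J.~G. Berryman and C.~J. Holland, \emph{Stability of the separable solution for fast diffusion}, Arch. Ration. Mech. Anal. 74 (1980), 379--388.

\bibitem{Bi} M.-F. Bidaut-V\'eron, \emph{Initial blow-up for the solutions of a semilinear parabolic equation with source term}, in: \'Equations aux d\'eriv\'ees partielles et applications, Gauthier-Villars, Paris, 1998, 189--198.

\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, and C. Scheven, \emph{H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations}, arXiv:2305.08539.

\bibitem{Schauder} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, and C. Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, preprint.

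\bibitem{Trud} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, and C. Scheven, \emph{Lipschitz bounds and gradient continuity for the Trudinger equation}, arXiv:2611.19266.

\bibitem{BIV} M. Bonforte, R.~G. Iagar, and J.~L. V\'azquez, \emph{Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation}, Adv. Math. 224 (2010), 2151--2215.

\bibitem{BV} M. Bonforte and J.~L. V\'azquez, \emph{Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations}, Adv. Math. 223 (2010), 529--578.

\bibitem{CHKL} F.~M. Cassanello, E. Henriques, L. Kurki Sch\"atzler, and N. Liao, \emph{Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.

\bibitem{CM} A. Cianchi and V.~G. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

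\bibitem{DGV} E. DiBenedetto, U. Gianazza, and V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, New York, 2012.

\bibitem{DKV} E. DiBenedetto, Y.~C. Kwong, and V. Vespri, \emph{Local space-analyticity of solutions of certain singular parabolic equations}, Indiana Univ. Math. J. 40 (1991), 741--765.

\bibitem{DEL} J. Dolbeault, M.~J. Esteban, and M. Loss, \emph{Nonlinear flows and rigidity results on compact manifolds}, J. Funct. Anal. 267 (2014), 1338--1363.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{Iv} A.~V. Ivanov, \emph{Gradient estimates for doubly nonlinear parabolic equations}, J. Math. Sci. 93 (1999), 661--688.

\bibitem{King} J.~R. King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Philos. Trans. Roy. Soc. London Ser. A 343 (1993), 337--375.

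\bibitem{Lieb} E.~H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{SV} G. Savar\'e and V. Vespri, \emph{The asymptotic profile of solutions of a class of doubly nonlinear equations}, Nonlinear Anal. 22 (1994), 1553--1565.

\bibitem{SZ} J. Serrin and H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

\end{thebibliography}

\end{document}
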